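# Plethories over ℚ-algebras: linearity and a flat counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson proved that every plethory over a field of characteristic zero is linear. Borger and Wieland had raised the question for all ℚ-algebras. We prove that every plethory over a noetherian or reduced ℚ-algebra is linear, with no flatness or finiteness assumption on the plethory. More generally, it suffices that the nilradical of the base be T-nilpotent, or that the plethory be projective as a module. We then show that the unrestricted statement is false: there is a faithfully flat non-linear plethory over a local ring with residue field ℚ.

## 1. Introduction

Rings and algebras are commutative and unital unless stated otherwise.

A *$k$-plethory* is a $k$-algebra $P$ together with a comonad structure on the functor it represents, lifted to an endofunctor of $k$-algebras [TW, BW]. It is *linear* if it is the symmetric algebra of a cocommutative, possibly twisted, $k$-bialgebra. The definition is recalled in §2.

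### Previous results

At the end of the introduction to [BW], Borger and Wieland write:

> the existence of non-linear plethories, those that do not come from (possibly twisted) bialgebras, may be a purely arithmetic phenomenon: we know of no non-linear plethory over a ℚ-algebra.

Carlson [Ca, Theorem 1.1] proved that every plethory over a *field* of characteristic zero is linear. This also answered a question of Bergman and Hausknecht [BH, p. 336]. His proof approximates an affine ring scheme by ring schemes of finite type and applies the structure theory of algebraic groups. Both steps use that the base is a field. To my knowledge this is the best previous result, and the question for general ℚ-algebras has remained open.

### New results

Following Bass [Ba], an ideal $N$ is *T-nilpotent* if for every sequence $a_1,a_2,\dots$ in $N$ some product $a_1\cdots a_n$ is zero. Nilpotent ideals are T-nilpotent.

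**Theorem A.** *Let $k$ be a $\mathbb Q$-algebra. A $k$-plethory $P$ is linear in each of the following cases:*

1. *the nilradical of $k$ is T-nilpotent, for example $k$ is noetherian or reduced;*
2. *$P$ is projective as a $k$-module;*
3. *$P$ is finitely generated as a $k$-algebra.*

*In case (1), $C\mapsto \operatorname{Sym}_kC$ is an equivalence from cocommutative twisted $k$-bialgebras to $k$-plethories.*

Each of (1) and (2) contains Carlson's theorem, and the proof does not use it. The next theorem answers the question of Borger and Wieland. It also shows that "projective" cannot be weakened to "flat" in (2).

**Theorem B.** *For every nonzero $\mathbb Q$-algebra $k_0$ there are a $k_0$-algebra $k=k_0\oplus I$, with $I$ a nil ideal, and a faithfully flat $k$-plethory $P$ that is not linear. The only additive elements of $P$ are the scalar multiples of the identity operation $e$. Even as a $k$-algebra, $P$ is not isomorphic to the symmetric algebra of any $k$-module.*

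For $k_0=\mathbb Q$, the ring $k$ has a single prime ideal and residue field $\mathbb Q$.

T-nilpotence is the exact condition in the following relative sense.

**Theorem C.** *Let $k_0$ be a $\mathbb Q$-algebra with nilradical $N$. The following are equivalent:*

1. *$N$ is T-nilpotent;*
2. *for every $k_0$-algebra $k$ such that $k/Nk$ is reduced, all $k$-plethories are linear.*

We do not claim that T-nilpotence is necessary for linearity over the single ring $k_0$. For noetherian or reduced rings we do get a characterization of individual rings. For these rings it confirms that non-linearity is an arithmetic phenomenon.

**Corollary D.** *Let $k$ be a ring with T-nilpotent nilradical, for example a noetherian or reduced ring. All $k$-plethories are linear if and only if $k$ is a $\mathbb Q$-algebra.*

In §3 we show that linearity is equivalent to local nilpotence of the difference operator $f(x)\mapsto f(x+1)-f(x)$. Theorem A then follows from a Nakayama argument (§4). The counterexample (§5) uses almost ring theory to turn a reduced product of finite fields into an affine $\mathbb Q$-algebra scheme.

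## 2. Birings and twisted bialgebras

Unadorned tensor products in §§2–4 are over $k$, and $\mathbb N=\{0,1,2,\dots\}$.

A *$k$-$k'$-biring* is a $k$-algebra $A$ with a lift of $W_A=\operatorname{Hom}_{k\text{-alg}}(A,-)$ to a functor with values in $k'$-algebras. For $f\in A$ and $x\in W_A(S)$ we write $f(x)$ for $x(f)\in S$. By Yoneda's lemma, elements of $A^{\otimes n}$ are natural functions of $n$ variables in $W_A$. Coaddition and comultiplication are given by
$$(\Delta^+f)(x,y)=f(x+y),\qquad (\Delta^\times f)(x,y)=f(xy).$$
Each $c\in k'$ defines a point of $W_A(k)$, and hence a value $f(c)\in k$.

An element $f$ is *additive* if $f(x+y)=f(x)+f(y)$. The additive elements form a $k$-module $\operatorname{Prim}A$.

For $k$-$k$-birings $A$ and $B$, the biring $A\odot B$ represents $W_B\circ W_A$. The unit for $\odot$ is $k[e]$, which represents the identity functor. A plethory is a monoid for $\odot$. By [BW, 2.1], the free plethory on a $k$-$k$-biring $A$ is
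$$\operatorname{Fr}(A)=\bigotimes_{n\ge0}A^{\odot n},\qquad W_{\operatorname{Fr}(A)}(S)=S\times W_A(S)\times W_A(W_A(S))\times\cdots. \tag{2.1}$$

Let $\mathcal C_k$ be the following category. An object is a $k$-bimodule $C$ whose underlying left module is a cocommutative counital coalgebra, with $\Delta f=\sum f'\otimes f''$, such that
$$\Delta(fc)=\sum f'c\otimes f''\qquad(c\in k).$$
Morphisms are bimodule maps that are also coalgebra maps.

For a $k$-algebra $S$, the left linear maps $C\to S$ form a ring under convolution. This ring is a $k$-algebra via $(c\varphi)(f)=\varphi(fc)$. Thus the symmetric algebra $\operatorname{Sym}C$ of the left module $C$ is a $k$-$k$-biring.

The tensor product of bimodules, written $\boxtimes$, makes $\mathcal C_k$ monoidal, with
$$\Delta(f\boxtimes g)=\sum(f'\boxtimes g')\otimes(f''\boxtimes g''),\qquad \varepsilon(f\boxtimes g)=\varepsilon(f\,\varepsilon(g)).$$
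The tensor–Hom adjunction gives $\operatorname{Sym}C\odot\operatorname{Sym}C'\cong\operatorname{Sym}(C\boxtimes C')$, so $\operatorname{Sym}$ is a strong monoidal functor.

A *cocommutative twisted $k$-bialgebra* is a monoid in $\mathcal C_k$; compare [Sw, BW]. In particular it is an associative ring with a homomorphism from $k$ whose image need not be central. When the image is central, it is an ordinary cocommutative bialgebra. A plethory is *linear* if it is isomorphic to $\operatorname{Sym}C$ for such a monoid $C$.

Twisting is needed even over fields: take $k=\mathbb Q(t)$ and the ring of differential operators $C=k\langle d/dt\rangle$. Carlson's theorem is to be read in this sense.

When $k$ is a $\mathbb Q$-algebra, call a biring $A$ *linear* if the natural map $\operatorname{Sym}(\operatorname{Prim}A)\to A$ is bijective.

**Lemma 2.1.** *Let $k$ be a $\mathbb Q$-algebra. Then $\operatorname{Sym}$ is an equivalence from $\mathcal C_k$ to the category of linear $k$-$k$-birings. Consequently a plethory is linear if and only if its underlying biring is linear, and linear plethories are equivalent to cocommutative twisted bialgebras.*

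*Proof.* The operator $f(x)\mapsto f(2x)$ acts on $\operatorname{Sym}^iC$ by $2^i$, and $2^i-2$ is a unit for $i\neq1$. Hence $\operatorname{Prim}(\operatorname{Sym}C)=C$. The structure of $C$ is recovered from the biring by
$$\Delta f=\Delta^\times f,\qquad \varepsilon(f)=f(1),\qquad (fc)(x)=f(cx). \tag{2.2}$$
Biring maps preserve additive elements and these operations, so $\operatorname{Sym}$ is fully faithful.

Now let $A$ be a linear $k$-$k$-biring and put $C=\operatorname{Prim}A$. For $f\in C$ we have $f((2x)y)=2f(xy)=f(x(2y))$. Thus $\Delta^\times f$ lies in the direct summand $C\otimes C$ of $A\otimes A=\bigoplus_{i,j}\operatorname{Sym}^iC\otimes\operatorname{Sym}^jC$. The $k$-algebra axioms for $W_A$ show that (2.2) makes $C$ an object of $\mathcal C_k$, and $A=\operatorname{Sym}C$ as birings.

The last assertions follow by passing to monoids. ∎

## 3. A criterion for linearity

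For a biring $A$ over $k$, define a $k$-linear operator $\nabla\colon A\to A$ by
$$(\nabla f)(x)=f(x+1)-f(x).$$
Since $\nabla(fg)=(\nabla f)g+f\nabla g+(\nabla f)(\nabla g)$, we have
$$\nabla^m(fg)\in\sum_{i+j\ge m}\mathbb Z\cdot(\nabla^if)(\nabla^jg). \tag{3.1}$$

**Proposition 3.1.** *Let $k$ be any $\mathbb Q$-algebra and $A$ a $k$-$\mathbb Z$-biring. The following are equivalent:*

1. *$A$ is linear;*
2. *$A$ is generated as a $k$-algebra by additive elements;*
3. *every element of $A$ is killed by a power of $\nabla$;*
4. *for every $f\in A$, the function $\mathbb N\to k$, $n\mapsto f(n)$, is given by a polynomial over $k$.*

*Proof.* The implication (1)⇒(2) is clear. If $f$ is additive, then $\nabla f=f(1)$ is constant, so $\nabla^2f=0$. Thus (2)⇒(3) by (3.1). Newton's formula $f(n)=\sum_j\binom nj(\nabla^jf)(0)$ gives (3)⇒(4).

Assume (4). We first construct a grading. We then run the classical argument for graded Hopf algebras (compare [MM, Pa]) in a form that needs no flatness.

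Define algebra endomorphisms $\psi_n$ of $A$ by $(\psi_nf)(x)=f(nx)$. If $\Delta^\times f=\sum g_j\otimes h_j$, then $\psi_nf=\sum g_j(n)h_j$. By (4) there are elements $f_i\in A$, almost all zero, with
$$\psi_nf=\sum_i n^if_i\qquad(n\in\mathbb N,\ 0^0=1).$$
They are unique because $A$ is a $\mathbb Q$-vector space. Comparing coefficients of $n^i$ in $\psi_m\psi_nf=\psi_{mn}f$ gives $\psi_mf_i=m^if_i$. Also $f=\psi_1f=\sum f_i$. We obtain an algebra grading
$$A=\bigoplus_{i\ge0}A_i,\qquad A_i=\{f:\psi_nf=n^if\text{ for all }n\in\mathbb N\}.$$
Since $\psi_0f=f(0)$, we have $A_0=k$, and $A_+=\bigoplus_{i>0}A_i$ is the kernel of evaluation at $0$.

The iterated coaddition $\Delta^{(n)}\colon A\to A^{\otimes n}$, $f\mapsto f(x_1+\dots+x_n)$, intertwines $\psi_2$ with $\psi_2^{\otimes n}$. It therefore preserves total degree. It follows that elements of $A_1$ are additive. Additive elements clearly lie in $A_1$, so $A_1=\operatorname{Prim}A$.

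Fix $d\ge1$ and $f\in A_d$. Let $D_jf$ be the component of $\Delta^{(j)}f$ in the direct summand $A_+^{\otimes j}$ of $A^{\otimes j}=(k\oplus A_+)^{\otimes j}$. For degree reasons, $D_jf=0$ when $j>d$, and $D_df\in A_1^{\otimes d}$.

The summands of $(k\oplus A_+)^{\otimes n}$ are indexed by the subsets of $\{1,\dots,n\}$. The component of $\Delta^{(n)}f$ indexed by a subset of size $j$ is $D_jf$, as one sees by setting the other variables to zero. Setting all variables equal therefore gives
$$n^df=\psi_nf=\sum_{j=1}^d\binom nj\operatorname{mult}(D_jf).$$
Comparing coefficients of $n^d$ yields $f=\operatorname{mult}(D_df)/d!$. So $\operatorname{Sym}^dA_1\to A_d$ is surjective.

For $c_1,\dots,c_d\in A_1$ we have
$$D_d(c_1\cdots c_d)=\sum_{\sigma\in S_d}c_{\sigma(1)}\otimes\dots\otimes c_{\sigma(d)}.$$
Hence the composite $\operatorname{Sym}^dA_1\to A_d\xrightarrow{D_d}A_1^{\otimes d}\to\operatorname{Sym}^dA_1$ is multiplication by $d!$. This proves injectivity, and so (1). ∎

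## 4. Proof of Theorem A

**Lemma 4.1.** *Let $\kappa$ be a field and $\varphi\colon\mathbb Q\to\kappa$ a function. Suppose that the translates $x\mapsto\varphi(x+a)$, $a\in\mathbb Q$, span a space of dimension at most $d$. Suppose also that the dilates $x\mapsto\varphi(rx)$, $r\in\mathbb Q^\times$, span a finite-dimensional space. Then $\nabla^d\varphi=0$, where $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$.*

*Proof.* We may assume that $\kappa$ is algebraically closed. Let $U$ be the space of all functions $\mathbb Q\to\kappa$ whose translates span a finite-dimensional space. Translations commute, so $U=\bigoplus_\chi U_\chi$ is the direct sum of their generalized joint eigenspaces. These are indexed by homomorphisms $\chi\colon\mathbb Q\to\kappa^\times$. Dilation by $r$ maps $U_\chi$ bijectively onto $U_{\chi_r}$, where $\chi_r(a)=\chi(ra)$.

Suppose $\varphi$ has a nonzero component in $U_\chi$. Then its dilate by $r$ has a nonzero component in $U_{\chi_r}$. A finite-dimensional subspace of $U$ involves only finitely many characters, so $\chi_r=\chi_s$ for some $r\ne s$. Thus $\chi((r-s)a)=1$ for all $a\in\mathbb Q$, and $\chi=1$.

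Hence $\varphi\in U_1$. So $\nabla$ is nilpotent on the span of the translates of $\varphi$, which has dimension at most $d$. ∎

For the rest of this section, $k$ is a $\mathbb Q$-algebra with nilradical $N$, and $A$ is a $k$-$\mathbb Q$-biring.

**Lemma 4.2.** *For every $f\in A$, we have $(\nabla^mf)(0)\in N$ for all sufficiently large $m$.*

*Proof.* Write $\Delta^+f$ as a sum of $d$ pure tensors. For a prime $\mathfrak p$ of $k$, let $\varphi(r)$ be the image of $f(r)$ in the residue field $\kappa(\mathfrak p)$, for $r\in\mathbb Q$. The expression for $\Delta^+f$ shows that the translates of $\varphi$ span a space of dimension at most $d$. Likewise $\Delta^\times f$ shows that its dilates span a finite-dimensional space. By Lemma 4.1, $(\nabla^mf)(0)\in\mathfrak p$ for all $m\ge d$. The bound $d$ does not depend on $\mathfrak p$. ∎

Suppose $\Delta^+f=\sum_ia_i\otimes b_i$. Apply $\nabla^m$ in the variable $x$ to $f(x+y)=\sum a_i(x)b_i(y)$, and then set $x=0$. This gives an identity in $A$:
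$$\nabla^mf=\sum_i(\nabla^ma_i)(0)\,b_i. \tag{4.1}$$

Define the $k$-module
$$\operatorname{Ob}(A)=\varinjlim\big(A\xrightarrow{\nabla}A\xrightarrow{\nabla}\cdots\big).$$

**Proposition 4.3.** *The biring $A$ is linear if and only if $\operatorname{Ob}(A)=0$. In all cases, $\operatorname{Ob}(A)=N\cdot\operatorname{Ob}(A)$.*

*Proof.* The first statement is the equivalence of (1) and (3) in Proposition 3.1. By (4.1) and Lemma 4.2, every $f\in A$ satisfies $\nabla^mf\in NA$ for large $m$. This gives the second statement. ∎

We use the following observation of Bass.

**Lemma 4.4.** *If $\mathfrak a$ is a T-nilpotent ideal and $M$ is a module with $M=\mathfrak aM$, then $M=0$.*

*Proof.* If $a_1\cdots a_nM\neq0$, then $a_1\cdots a_n\mathfrak aM\ne0$. So $a_1\cdots a_{n+1}M\ne0$ for some $a_{n+1}\in\mathfrak a$. Starting from $M\neq 0$, this produces a sequence contradicting T-nilpotence. ∎

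**Theorem 4.5.** *A $k$-$\mathbb Q$-biring $A$ over a $\mathbb Q$-algebra $k$ is linear if (1) $N$ is T-nilpotent, or (2) $A$ is a projective $k$-module, or (3) $A$ is a finitely generated $k$-algebra.*

*Proof.* (1) Combine Proposition 4.3 and Lemma 4.4.

(2) Choose a dual basis $(a_\alpha,\lambda_\alpha)$ of $A$. Thus $\lambda_\alpha\in\operatorname{Hom}_k(A,k)$, and each $a\in A$ equals $\sum\lambda_\alpha(a)a_\alpha$, with almost all coefficients zero.

Fix $f\in A$ and put $g_\alpha=(\lambda_\alpha\otimes1)\Delta^+f$. Only finitely many $g_\alpha$ are nonzero, and we keep only those indices. Then $\Delta^+f=\sum a_\alpha\otimes g_\alpha$. The module $M$ spanned by the $g_\alpha$ contains $f=\sum a_\alpha(0)g_\alpha$.

Apply $\lambda_\beta\otimes1\otimes1$ to the identity $(1\otimes\Delta^+)\Delta^+f=(\Delta^+\otimes1)\Delta^+f$. We get
$$\Delta^+g_\beta=\sum_\alpha b_{\beta\alpha}\otimes g_\alpha,\qquad b_{\beta\alpha}=(\lambda_\beta\otimes1)\Delta^+a_\alpha .$$
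By Lemma 4.2, there is an $m$ such that the finitely many elements $(\nabla^mb_{\beta\alpha})(0)$ all lie in $N$. They generate a nilpotent ideal $\mathfrak a$, and (4.1) gives $\nabla^mM\subseteq\mathfrak aM$. So a power of $\nabla$ kills $f$, and Proposition 3.1 applies.

(3) Let $f_1,\dots,f_s$ generate $A$. For large $m$, all $\nabla^mf_i$ lie in $NA$. Hence they lie in $\mathfrak aA$ for some finitely generated ideal $\mathfrak a\subseteq N$. By (3.1), every element of $A$ is sent into $\mathfrak aA$ by a power of $\nabla$. Thus $\operatorname{Ob}(A)=\mathfrak a\operatorname{Ob}(A)$. Since $\mathfrak a$ is nilpotent, $\operatorname{Ob}(A)=0$. ∎

A $k$-plethory is a $k$-$\mathbb Q$-biring via $\mathbb Q\to k$. So Theorem A follows from Theorem 4.5 and Lemma 2.1. ∎

## 5. A non-linear plethory

**Proposition 5.1.** *Let $k_0$ be a $\mathbb Q$-algebra. Let $V$ be a $k_0$-algebra with a nonzero nil ideal $\mathfrak m$ such that $\mathfrak m^2=\mathfrak m$. Then there are a $k_0$-algebra $k=k_0\oplus I$, with $I$ a nil ideal, and a $k$-plethory $P$ with the following properties.*

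1. *$\operatorname{Prim}P=ke$, and $P$ is not isomorphic as a $k$-algebra to a symmetric algebra.*
2. *If $\mathfrak a\subseteq k_0$ is an ideal with $\mathfrak a\mathfrak m=\mathfrak m$, then $\mathfrak aI=I$.*
3. *If $\mathfrak m$ is generated by elements $t_1,t_2,\dots$ with $t_{n+1}^2=t_n$, then $P$ is faithfully flat over $k$.*

The idea is as follows. The functions on a finite ring form a biring [BW, 1.2]. A reduced product of finite fields can be a $\mathbb Q$-algebra, so we would like to take the reduced product of these birings. The obstacle is that reduced products do not commute with tensor products, because a function of two variables on a large finite set can have large rank. We remove the obstacle by arranging that each element of $\mathfrak m$, multiplied by an identity matrix of any size, factors through a free module of bounded rank.

### Step 1. Factoring infinite scalar matrices

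**Lemma 5.2.** *There is an injective ring map $V\to R$ with the following property. For every $a\in\mathfrak m$ there are an integer $r$ and functions $u_1,\dots,u_r,v_1,\dots,v_r\colon\mathbb N\to R$ such that*
$$\sum_{\rho=1}^ru_\rho(x)v_\rho(y)=a\,\delta_{xy}\qquad(x,y\in\mathbb N). \tag{5.1}$$

*Proof.* Let $E$ be the commutative $\mathbb Q$-algebra with basis $1$, $z$, $p_x$, $q_x$ ($x\in\mathbb N$), in which $p_xq_y=\delta_{xy}z$ and all other products of two basis elements different from $1$ vanish. It is associative because all products of three such elements vanish.

Given $a\in\mathfrak m$, choose $r\ge1$ with $a^{r+1}=0$. In the $r$-fold tensor power $E^{\otimes r}$ over $\mathbb Q$, let $u_\rho(x)$, $v_\rho(x)$, $z_\rho$ be the copies of $p_x$, $q_x$, $z$ in the $\rho$-th factor. Put $s=z_1+\dots+z_r$. Then
$$\sum_\rho u_\rho(x)v_\rho(y)=s\,\delta_{xy},\qquad s^r=r!\,z_1\cdots z_r\ne0,\qquad s^{r+1}=0.$$
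So the subalgebra $H$ generated by $s$ is $\mathbb Q[s]/(s^{r+1})$. This ring is self-injective, hence $H$ is a direct summand of $E^{\otimes r}$ as an $H$-module.

Map $H$ to $V$ by $s\mapsto a$, and put $R_a=V\otimes_HE^{\otimes r}$. Then (5.1) holds in $R_a$, and $V\to R_a$ is a split injection of $V$-modules.

Let $R$ be the tensor product over $V$ of all the $R_a$. The map from $V$ to each finite subproduct is split injective. Since $R$ is the filtered colimit of these subproducts, $V\to R$ is injective. ∎

### Step 2. Reduced products

Let $\Lambda$ be the set of finitely generated subrings of $k_0$, directed by inclusion. For a family of rings $(B_\lambda)_{\lambda\in\Lambda}$, let $\prod'B_\lambda$ be the product modulo the ideal of families that vanish for all sufficiently large $\lambda$.

Since $V\ne0$, we have $k_0\ne0$. For each $\lambda$, let $F_\lambda$ be the quotient of the ring $\lambda$ by some maximal ideal. A field that is finitely generated as a ring is finite, so $F_\lambda$ is a finite field. Each $c\in k_0$ has a residue in $F_\lambda$ for all large $\lambda$. This defines a ring homomorphism
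$$k_0\longrightarrow{\prod}'F_\lambda. \tag{5.2}$$

Let $\mathcal X$ be the category of families $X=(X_\lambda)$ of nonempty finite sets, with termwise maps. It has finite products and a terminal object $*$. The family $F=(F_\lambda)$ is a commutative ring object of $\mathcal X$. Put
$$L(X)={\prod}'R^{X_\lambda},\qquad K=L(*),\qquad\mathfrak n=\mathfrak mK.$$
Then $L$ is a contravariant functor from $\mathcal X$ to $K$-algebras. The map $V\to K$ is injective, so $\mathfrak n$ is a nonzero nil ideal with $\mathfrak n^2=\mathfrak n$.

Call a $K$-linear map an *almost isomorphism* if $\mathfrak n$ kills its kernel and its cokernel.

**Lemma 5.3.** *For $X,Y\in\mathcal X$, the natural map $\mu\colon L(X)\otimes_KL(Y)\to L(X\times Y)$ is an almost isomorphism. For $a\in\mathfrak m$, multiplication by $a$ on $L(X)$ factors through a finite free $K$-module.*

*Proof.* Identify each $X_\lambda$ with a subset of $\mathbb N$. Fix $a\in\mathfrak m$ and functions as in (5.1). Restriction of $u_\rho$ defines an element $u_\rho\in L(X)$. Define $K$-linear maps $\ell_\rho\colon L(X\times Y)\to L(Y)$ by
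$$(\ell_\rho h)_\lambda(y)=\sum_{x\in X_\lambda}v_\rho(x)h_\lambda(x,y),$$
and put $\sigma(h)=\sum_\rho u_\rho\otimes\ell_\rho h$. By (5.1), $\mu\sigma$ is multiplication by $a$.

For $Y=*$ this reads $af=\sum_\rho\ell_\rho(f)u_\rho$, which proves the second assertion. For general $Y$ it follows that
$$\sigma\mu(f\otimes g)=\sum_\rho u_\rho\otimes\ell_\rho(f)g=af\otimes g.$$
So $a$ kills the kernel and the cokernel of $\mu$. ∎

### Step 3. Turning almost isomorphisms into isomorphisms

This step is standard almost ring theory. The functor $B\mapsto B^\flat$ below is a variant of the functor $B\mapsto B_{!!}$ of Gabber and Ramero [GR, Chapter 2]. We include the proofs.

Put $I=\mathfrak n\otimes_K\mathfrak n$, and let $\tau\colon I\to K$ be the multiplication map. Its image is $\mathfrak n$, so $I\ne0$. Checking on pure tensors gives
$$\mathfrak nI=I,\qquad\tau(i)j=\tau(j)i\quad(i,j\in I). \tag{5.3}$$
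In particular $\mathfrak n$ kills $\ker\tau$, so $\tau$ is an almost isomorphism.

**Lemma 5.4.** *The map $I\otimes_KI\to I$, $i\otimes j\mapsto\tau(i)j$, is bijective. The functor $I\otimes_K-$ sends almost isomorphisms to isomorphisms.*

*Proof.* Since $\mathfrak n=\mathfrak n^2$ kills $\ker\tau$, we have $\mathfrak n\otimes_K\ker\tau=0$. By right exactness, the multiplication map $\mathfrak n^{\otimes3}\to\mathfrak n^{\otimes2}$ is bijective. Hence so is $\mathfrak n^{\otimes4}\to\mathfrak n^{\otimes2}$, which is the first assertion.

Let $\mu\colon M\to M'$ be an almost isomorphism. Define $\theta\colon I\otimes_KM'\to M$ by $\theta(a\otimes b\otimes m')=am$, where $m$ is any element with $\mu(m)=bm'$. Such an $m$ exists, and $am$ is independent of the choice. We have
$$\mu\theta=\tau\otimes1_{M'},\qquad\theta(1_I\otimes\mu)=\tau\otimes1_M.$$
By the first assertion, both right-hand sides become isomorphisms after applying $I\otimes_K-$. So $1_I\otimes\theta$ is both injective and surjective. The first identity then shows that $1_I\otimes\mu$ is bijective. ∎

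For a $K$-algebra $B$, define a $k_0$-algebra
$$B^\flat=k_0\oplus(I\otimes_KB),\qquad(i\otimes b)(j\otimes b')=\tau(i)j\otimes bb'.$$
The multiplication is associative, and it is commutative by (5.3). Put
$$k=K^\flat=k_0\oplus I.$$
Each $B^\flat$ is a $k$-algebra. The action of $k$ on $I\otimes_KB$ is through the ring map $k\to K$, $c+i\mapsto c+\tau(i)$.

The ideal $I$ of $k$ satisfies $I^2=I$ by (5.3). It is nil because $i^{n+1}=\tau(i)^ni$. If $\mathfrak a\mathfrak m=\mathfrak m$, then $\mathfrak a\mathfrak n=\mathfrak n$ and so $\mathfrak aI=I$. This proves property (2).

**Lemma 5.5.** *The functor $X\mapsto\operatorname{Spec}L(X)^\flat$, from $\mathcal X$ to affine $k$-schemes, preserves finite products.*

*Proof.* It preserves the terminal object by the definition of $k$.

We first note that $M\otimes_kM'=M\otimes_KM'$ whenever $M,M'$ are $K$-modules with $M=\mathfrak nM$. Indeed, the image of $k$ in $K$ contains $\mathfrak n$. So for $c\in K$ and $a\in\mathfrak n$ we have, in $M\otimes_kM'$,
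$$c(am)\otimes m'=m\otimes cam'=am\otimes cm'.$$

Choose base points $*\to X$ and $*\to Y$. They give decompositions $L(X)=K\oplus B_0$ and $L(Y)=K\oplus B_0'$. Then $L(X)^\flat=k\oplus(I\otimes_KB_0)$, and similarly for $Y$. The natural map
$$L(X)^\flat\otimes_kL(Y)^\flat\longrightarrow(L(X)\otimes_KL(Y))^\flat$$
is the direct sum of the identity maps of $k$, $I\otimes_KB_0$ and $I\otimes_KB_0'$, and of the map
$$(I\otimes_KB_0)\otimes_k(I\otimes_KB_0')\longrightarrow I\otimes_KB_0\otimes_KB_0'.$$
The last map is bijective by the preceding paragraph and Lemma 5.4.

Finally, $(L(X)\otimes_KL(Y))^\flat\to L(X\times Y)^\flat$ is bijective by Lemmas 5.3 and 5.4. ∎

### Step 4. The plethory

Put $A=L(F)^\flat$ and $\Gamma=\operatorname{Spec}A$. By Lemma 5.5, $\Gamma$ is a commutative ring scheme over $k$, and functoriality gives a ring map
$$\prod F_\lambda=\operatorname{Hom}_{\mathcal X}(*,F)\longrightarrow\Gamma(k).$$
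A family that vanishes for large $\lambda$ induces the same map $L(F)\to K$ as the zero family. So this ring map factors through $\prod'F_\lambda$. Using (5.2), we obtain ring maps
$$k\longrightarrow k/I=k_0\longrightarrow{\prod}'F_\lambda\longrightarrow\Gamma(k).$$
They make $A$ a $k$-$k$-biring. Let $P=\operatorname{Fr}(A)$ be the free plethory on it.

We can compute $P$ explicitly. Let $L_0\subset L(F)$ be the kernel of evaluation at $0$, and put $J=I\otimes_KL_0$. Then $A=k\oplus J$, the ideal $J$ is the kernel of evaluation at $0$, and $J=IJ$.

For any $k$-algebra $S$, the $k$-algebra $\Gamma(S)$ is killed by $I$. Hence every $k$-algebra map $A\to\Gamma(S)$ kills $J$, and $\Gamma(\Gamma(S))$ is the zero ring. By (2.1),
$$P=A[e],\qquad W_P(S)=S\times\Gamma(S).$$

### Step 5. Non-linearity

Evaluation at $1$ maps $L_0$ onto $K$. So $J$ surjects onto $I$, and $J\ne0$. The indicator functions of the sets $F_\lambda\setminus\{0\}$ give an identity element of $L_0$. Together with $I^2=I$, this shows that $J^2=J$.

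Let $P_+$ be the kernel of evaluation at $0$ on $P$. Then
$$0\ne J\subseteq\bigcap_{n}(P_+)^n .$$
On the other hand, any $k$-algebra map $\operatorname{Sym}M\to k$ is carried to the standard augmentation by a translation automorphism of $\operatorname{Sym}M$. The powers of its kernel therefore intersect in zero. So $P$ is not isomorphic to a symmetric algebra.

Next we determine the additive elements. Define $\partial\colon L(F)\to L(F\times F)$ by
$$(\partial f)(x,y)=f(x+y)-f(x)-f(y).$$
Since $R$ is a $\mathbb Q$-algebra, $\partial$ has the $K$-linear left inverse
$$h\longmapsto\Big(x\mapsto-\frac1{|F_\lambda|}\sum_{y\in F_\lambda}h_\lambda(x,y)\Big)_\lambda .$$
So $1_I\otimes\partial$ is injective. An additive element of $A$ lies in $J$, and by Lemma 5.5 it is killed by $1_I\otimes\partial$. Hence $\operatorname{Prim}A=0$.

An additive function on a product of groups is the sum of its restrictions to the factors. Therefore $\operatorname{Prim}P=\operatorname{Prim}k[e]=ke$. This proves property (1).

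### Step 6. Flatness

Assume that $\mathfrak m=(t_1,t_2,\dots)$ with $t_{n+1}^2=t_n$. Put
$$T=\varinjlim\big(K\xrightarrow{t_2}K\xrightarrow{t_3}K\xrightarrow{t_4}\cdots\big).$$
This is a flat $K$-module with $T=\mathfrak nT$. Tensoring with $T$ is therefore exact and kills every module annihilated by $\mathfrak n$. Applying it to $\tau$ gives $T\otimes_KI\cong T$.

Map the $n$-th term of the system ($n\ge1$) to $K$ by multiplication by $t_n$. This defines a map $T\to K$ with image $\mathfrak n$. Its kernel is killed by $\mathfrak n$. Indeed, suppose that $c$ lies in the $n$-th term and $t_nc=0$. For every $m>n$, the image of $t_mc$ in the $m$-th term is $(t_{n+1}\cdots t_m)t_mc=t_nc=0$, and these $t_m$ generate $\mathfrak n$.

Lemma 5.4 now gives $I\otimes_KT\cong I$. Hence $I\cong T$, and
$$I\otimes_KL(F)\cong\varinjlim\big(L(F)\xrightarrow{t_2}L(F)\xrightarrow{t_3}\cdots\big). \tag{5.4}$$

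For $i\in I$, multiplication by $\tau(i)$ on $K$ factors $k$-linearly through $k$, via the map $c\mapsto ci\in I\subset k$. By Lemma 5.3, multiplication by $t_{n+1}$ on $L(F)$ factors through some $K^r$. Since
$$t_n=t_{n+1}\,\tau(t_{n+2}\otimes t_{n+2}),$$
multiplication by $t_n$ on $L(F)$ factors $k$-linearly through $k^r$.

Thus (5.4) is also a sequential colimit of finite free $k$-modules, so it is flat over $k$. Its direct summand $J$ is flat. Therefore $A=k\oplus J$ and $P=A[e]$ are faithfully flat over $k$. This proves property (3) and completes the proof of Proposition 5.1. ∎

## 6. Proofs of the remaining statements

**Proof of Theorem B.** Apply Proposition 5.1 to
$$V=k_0[t^{1/2^n}:n\ge0]/(t),\qquad t_n=t^{1/2^n},\qquad\mathfrak m=(t_1,t_2,\dots).$$
The ideal $\mathfrak m$ is nonzero, nil and idempotent. Properties (1) and (3) give the theorem. ∎

**Proof of Theorem C.** Assume (1), and let $k$ be a $k_0$-algebra with $k/Nk$ reduced. The nilradical of $k$ is $Nk$. For a $k$-plethory $P$, Proposition 4.3 gives $\operatorname{Ob}(P)=N\cdot\operatorname{Ob}(P)$. Lemma 4.4, applied over $k_0$, gives $\operatorname{Ob}(P)=0$. So $P$ is linear.

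Conversely, suppose that $a_1,a_2,\dots\in N$ satisfy $a_1\cdots a_n\ne0$ for all $n$. Let $V$ be the $k_0$-algebra of sequences in $k_0$ modulo eventually zero sequences. For an infinite set $Z$ of positive integers, put
$$\epsilon_Z=\Big(\prod_{i\in Z,\ i\le n}a_i\Big)_{n\ge1}\in V.$$
Let $\mathfrak m$ be the ideal generated by all the $\epsilon_Z$.

- Taking $Z$ to be all positive integers shows that $\mathfrak m\ne0$.
- If $Z$ is the disjoint union of infinite sets $Z'$ and $Z''$, then $\epsilon_Z=\epsilon_{Z'}\epsilon_{Z''}$. So $\mathfrak m^2=\mathfrak m$.
- For $i\in Z$ we have $\epsilon_Z=a_i\epsilon_{Z\setminus\{i\}}$. So $\mathfrak m$ is nil and $N\mathfrak m=\mathfrak m$.

Proposition 5.1 gives a non-linear plethory over a ring $k=k_0\oplus I$ with $NI=I$. Since $k/Nk=k_0/N$ is reduced, (2) fails. ∎

**Proof of Corollary D.** One direction is Theorem A. For the other, let $k$ be any ring over which all plethories are linear. We show that $k$ is a $\mathbb Q$-algebra.

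For a $k$-algebra $S$, put
$$G(S)=\{g\in1+wS[[w]]:\ g(w+w')=g(w)g(w')\}.$$
This is an $S$-module. Its addition is multiplication of power series, and scalars act by $(s\cdot g)(w)=g(sw)$. The functor $G$ is represented by the divided power algebra $D=\bigoplus_{n\ge0}k\gamma_n$, with
$$\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j},\qquad\Delta^+\gamma_n=\sum_{i+j=n}\gamma_i\otimes\gamma_j .$$
The split square-zero extension $S\mapsto S\oplus G(S)$ is a functor to $k$-algebras. It is represented by $D[e]$, which is thus a $k$-$k$-biring.

By assumption $\operatorname{Fr}(D[e])$ is linear, so it is generated by additive elements. By (2.1), $G$ is a direct factor of its additive group scheme. Hence $D$ is a quotient Hopf algebra of $\operatorname{Fr}(D[e])$, and $D$ is also generated by additive elements.

The formula for $\Delta^+$ shows that $\operatorname{Prim}D=k\gamma_1$. This module generates the subalgebra $\bigoplus_n k\,n!\,\gamma_n$. Therefore every $n!$ is a unit in $k$. ∎
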